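\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Positivity in the equivariant $K$-theory of Peterson varieties]{Positive Monk and product formulas in the $S^1$-equivariant $K$-theory of Peterson varieties}
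\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada and Tymoczko gave a module basis and a positive Monk formula for the $S^1$-equivariant cohomology of the type $A$ \textbf{Peterson variety} $Y$, and asked for analogues in equivariant $K$-theory and in other Lie types. We prove positivity in the integral equivariant $K$-theory of $Y$, in the sense of Anderson, Griffeth and Miller, in every Lie type.

In type $A$, the Schubert structure sheaves indexed by the permutations of Harada and Tymoczko restrict to a basis of $K_{S^1}(Y)$. We give an explicit, \textbf{manifestly positive Monk formula} in this basis, and a manifestly positive rule for \textbf{all structure constants}. In the other types the corresponding sheaves do not form a basis. There we construct an upper-triangular basis, lifting the Peterson Schubert basis of cohomology, whose Monk coefficients and structure constants are all positive.
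\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper has three main results on the equivariant $K$-theory $K_{S^1}(Y)$ of a Peterson variety $Y$, viewed as an algebra over $K_{S^1}(\pt)=\Z[q^{\pm1}]$:
\begin{enumerate}
\item in type $A$, a module basis of \emph{$K$-theoretic Peterson Schubert classes}, which are restrictions of structure sheaves of Schubert varieties (Theorem~\ref{thm:basis});
\item an explicit and manifestly positive Monk formula in this basis, together with a manifestly positive rule for the product of any two basis elements (Theorems~\ref{thm:Monk}, \ref{thm:two} and~\ref{thm:all});
\item in every Lie type, an upper-triangular basis whose Monk coefficients and structure constants are all positive (Theorem~\ref{thm:general}).
\end{enumerate}
From (2) we also obtain generators and relations for the equivariant and ordinary $K$-rings in type $A$.

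Positivity has here the meaning that it has for flag varieties in the theorem of Anderson, Griffeth and Miller \cite{AGM}. Call a Laurent polynomial \textbf{positive} if it lies in $\Z_{\geq0}[q-1]$. Our bases are indexed by sets of simple roots, and the assertion is that the structure constant indexed by $\cA,\cB,\cC$ is $(-1)^{|\cC|-|\cA|-|\cB|}$ times a positive polynomial. Taking lowest-order terms at $q=1$ gives Graham positivity in equivariant cohomology. Setting $q=1$ gives the alternation of signs familiar from Brion's theorem on flag varieties \cite{Bri}.

Let us recall the earlier work. Harada and Tymoczko \cite{HT} showed in type $A$ that the Schubert classes of certain permutations $v_\cA$ restrict to a basis of $H^*_{S^1}(Y;\mathbb C)$, and they found a positive formula for multiplication by a class of degree two. Since then the cohomological theory has been worked out in detail. Bayegan and Harada \cite{BH} proved a Giambelli formula, and Drellich \cite{Dre} extended both formulas to all types. Harada, Horiguchi and Masuda \cite{HHM} gave a presentation of the ring. Positive rules for all structure constants in type $A$ are due to Goldin and Gorbutt \cite{GG} and, non-equivariantly, to Abe, Horiguchi, Kuwata and Zeng \cite{AHKZ}. Goldin, Mihalcea and Singh \cite{GMS} proved positivity over $\Z$ in all types, and Goldin and Singh \cite{GS} gave type-independent Monk and Giambelli formulas. Gui, Jia, Yu, Zhang and Zhu \cite{GJYZZ} found a uniform positive formula for all equivariant structure constants.

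The extension to equivariant $K$-theory is one of the questions posed in the introduction of \cite{HT}. The class of $Y$ in the $K$-theory of the flag variety has been computed \cite{IY,ITW}, but we know of no earlier equivariant positivity theorem for products in $K_{S^1}(Y)$. The proof in \cite{AGM} uses a transitive group action and rational singularities, and $Y$ in general has neither.

We now describe the formulas in type $A$. For $\cA\subseteq\{1,\dots,n-1\}$, let $P_\cA$ be the restriction to $Y$ of the Schubert structure sheaf of $v_\cA$, and write $P_i=P_{\{i\}}$. The class $P_\cA$ is the product of the classes of the maximal consecutive strings in $\cA$. For a string $[a,b]$ containing $i$, our \textbf{Monk formula} reads
\[
P_i\cdot P_{[a,b]}=(1-q^{\alpha\beta})P_{[a,b]}+\sum_{(x,y)\neq(0,0)}(-1)^{x+y-1}\bigl(\nu_{x,y}+\nu_{x-1,y}+\nu_{x,y-1}+\nu_{x-1,y-1}\bigr)P_{[a-x,b+y]}.
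\]
Here $\alpha=i-a+1$ and $\beta=b-i+1$, the sum runs over the strings properly containing $[a,b]$, and
\[
\nu_{x,y}=q^{\alpha\beta+\binom{x+1}{2}+\binom{y+1}{2}-xy}\qb{y+\beta-1}{x}\qb{x+\alpha-1}{y},
\]
where the brackets are Gaussian binomial coefficients. In contrast with cohomology, a string can grow by many letters at once and run into the other strings of $\cA$. The Monk formula for a general $\cA$ therefore requires the product of two arbitrary strings. We compute that product in Theorem~\ref{thm:two}, and it gives every structure constant. The main tool is a sum over fixed points which extracts coefficients, and which we evaluate with Rogers' ${}_6\phi_5$ summation.

Outside type $A$, the literal analogue of these statements is false, because the structure sheaves indexed by Coxeter elements do not span $K_{S^1}(Y)$ (Remark~\ref{rem:fail}). We use instead classes
\[
\xi_\cA=P_\cA\prod_{k\notin\cA}\cL_k^m,
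\]
where $P_\cA$ is a suitable lift of the cohomological Peterson Schubert class and $\cL_k$ is the ideal sheaf of the $k$-th Schubert divisor. These classes are modeled on the ideal sheaves of boundaries of Schubert varieties studied by Graham and Kumar \cite{GKu}. We prove that they multiply positively for all large $m$. The proof is uniform in the Lie type. It combines the cohomological Monk formula with a positivity criterion in the spirit of Bernstein and P\'olya, which we prove in the appendix. Unlike the basis in type $A$, this basis depends on choices, and we give neither a bound on $m$ nor a subtraction-free formula for its structure constants.

Two questions are left open.
\begin{itemize}
\item Outside type $A$, is there a basis with positive structure constants which contains the structure sheaves of the Schubert divisors?
\item In type $A$, does the restriction of every Schubert structure sheaf expand positively in the $P_\cA$? The cohomological statement is proved in \cite{GMS}.
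\end{itemize}

\bigskip
\noindent\textbf{Notation and conventions.}
\medskip

$G$ is a complex semisimple group of adjoint type, with maximal torus $T$ and opposite Borel subgroups $B,B^-$. The simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\varpi_i$ are indexed by $\Delta$.

$\cA,\cB,\cC$ are subsets of $\Delta$, and $I,J,K,U$ are nonempty subsets that are connected in the Dynkin diagram. In type $A_{n-1}$ we have $\Delta=\{1,\dots,n-1\}$, and the connected subsets are the \textbf{strings} $[a,b]=\{a,a+1,\dots,b\}$.

$S^1\subset T$ is the circle on which all $\alpha_i$ agree. The common restriction $q$ of the characters $e^{-\alpha_i}$ generates its character group.

$K_{S^1}$ is topological equivariant $K$-theory \cite{Seg}, and $\Lambda=K_{S^1}(\pt)=\Z[q^{\pm1}]$. We write $H^*_{S^1}(\pt;\Q)=\Q[t]$, with $\ch(q)=e^{-t}$.

$\cO^v$ is the class of the structure sheaf of $\overline{B^-vB/B}$, and also its restriction to $Y$. The restriction of a class $\gamma$ to a fixed point $w$ is $\gamma(w)$.

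$(u;q)_k=\prod_{j=0}^{k-1}(1-uq^j)$, $(q)_k=(q;q)_k$, $[k]=(1-q^k)/(1-q)$, and $\tau(k)=k(k+1)/2$. The Gaussian coefficient $\qb nk$ is $(q)_n/((q)_k(q)_{n-k})$ if $0\le k\le n$, and $0$ otherwise.

Gaussian coefficients are positive, as are $q^j$ and $q^j-1$ for $j\geq0$. Sums and products of positive polynomials are positive.

\section{Peterson varieties, their cells, and their cohomology}\label{sec:Peterson}

Let $X$ be a sum of nonzero root vectors, one for each simple root. The Peterson variety is
\[
Y=\Bigl\{gB\in G/B:\ \mathrm{Ad}(g^{-1})X\in\mathfrak b\oplus\bigoplus_{i\in\Delta}\mathfrak g_{-\alpha_i}\Bigr\}.
\]
It is stable under $S^1$. In type $A$, this variety and this action are those of \cite{HT}. Let $w_\cA$ be the longest element of the subgroup generated by the $s_i$ with $i\in\cA$.

\begin{fact}[see \cite{Bal} and {\cite[Section 3.2 and Theorem 1.4]{GMS}}]\label{fact:cells}
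The fixed points of $Y$ are the $w_\cA$. The variety $Y$ is the disjoint union of the cells $Y^\circ_\cA=Y\cap Bw_\cA B/B$. The closure of $Y^\circ_\cA$ is $Y_\cA=\bigcup_{\cB\subseteq\cA}Y^\circ_\cB$, and it is the Peterson variety of the Levi subgroup with simple roots $\cA$. The centralizer of $X$ is unipotent and acts simply transitively on $Y^\circ_\Delta$.
\end{fact}

In particular, $Y_\cA$ is equivariantly the product of the $Y_K$ over the components $K$ of $\cA$. The exponential map identifies $Y_\Delta^\circ$ with the centralizer of $X$ in $\mathfrak g$, whose $S^1$-weights are the exponents of $G$ \cite{Kos}. Applying this to the Levi subgroup, we see that $Y^\circ_\cA$ is equivariantly isomorphic to a representation whose weights are the exponents $e_1,\dots,e_{|\cA|}$ of the root system of $\cA$. Its $K$-theoretic Euler class is
\[
E_\cA=\prod_j(1-q^{e_j}).
\]
For a string $I$ in type $A$ we have $E_I=(q)_{|I|}$.

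The class $\cL_i=1-\cO^{s_i}$ is a line bundle, with weight $w\varpi_i-\varpi_i$ at $w$. Hence
\[
\cL_i(w_\cA)=q^{n_i(\cA)},\qquad n_i(\cA)=\sum\langle\varpi_i,\beta^\vee\rangle,
\]
where the sum runs over the positive coroots $\beta^\vee$ supported in $\cA$. The highest coroot of a connected diagram has full support, so we obtain the following.

\begin{fact}\label{fact:n}
The integer $n_i(\cA)$ is zero if $i\notin\cA$. If $i\in\cA$, it is positive and depends only on the component of $\cA$ containing $i$. If $K$ is connected, $i\in K$ and $\cA\subsetneq K$, then $n_i(\cA)<n_i(K)$.
\end{fact}

Let $p_i\in H^2_{S^1}(Y;\Q)$ be the restriction of the Schubert class of $s_i$, so that $p_i(w_\cA)=n_i(\cA)t$. Let $p_\cA$ be the positive rational multiple of $\prod_{i\in\cA}p_i$ with $p_\cA(w_\cA)=\prod_j(e_jt)$. These are the cohomological Peterson Schubert classes.

\begin{fact}[\cite{Dre,GS}; see {\cite[Theorems 1.2 and 1.3]{GJYZZ}}]\label{fact:coh}
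The $p_\cA$ form a $\Q[t]$-basis of $H^*_{S^1}(Y;\Q)$, and
\[
p_i\,p_\cA=n_i(\cA)\,t\,p_\cA+\sum_{k\notin\cA}c^k_{i,\cA}\,p_{\cA\cup\{k\}}
\]
with rational numbers $c^k_{i,\cA}\geq0$. Moreover $c^k_{i,\cA}>0$ if $i$ and $k$ lie in the same component of $\cA\cup\{k\}$.
\end{fact}

For the last assertion, note that for $i\in\cA\cup\{k\}$ the cited formula gives $c^k_{i,\cA}$ as a positive multiple of the $(i,k)$ entry of the inverse Cartan matrix of $\cA\cup\{k\}$.

\section{Equivariant $K$-theory and restriction to $S^1$-fixed points}\label{sec:K}

This section holds in every Lie type. Its first proposition is the usual argument for a space built from equivariant cells; compare \cite{HHH}.

\begin{definition}
A \textbf{flow-up class} for $\cA$ is a class $\gamma\in K_{S^1}(Y)$ such that $\gamma(w_\cA)=E_\cA$ and $\gamma(w_\cB)=0$ for $\cB\not\supseteq\cA$. For connected $U$, a class $\gamma$ is \textbf{$U$-local} if $\gamma(w_\cB)=0$ for $\cB\not\supseteq U$, and $\gamma(w_\cB)=\gamma(w_K)$ whenever $K$ is a component of $\cB$ containing $U$.
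\end{definition}

\begin{proposition}\label{prop:cells}
Let $\cF$ be a family of subsets of $\Delta$ that is closed under taking subsets, and let $Y_\cF=\bigcup_{\cA\in\cF}Y_\cA$.
\begin{enumerate}
\item If $\cA$ is maximal in $\cF$, then $K_{S^1}(Y_\cF)\to K_{S^1}(Y_{\cF\setminus\{\cA\}})$ is onto. Its kernel is freely generated by a class with value $E_\cA$ at $w_\cA$.
\item A class on $Y_\cF$ is determined by its values at the fixed points.
\item A $\Lambda$-valued function on the fixed points of $Y_\cF$ comes from a class on $Y_\cF$ if it comes from a class on $Y_\cA$ for each $\cA\in\cF$.
\item Any choice of one flow-up class for each $\cA\subseteq\Delta$ is a $\Lambda$-basis of $K_{S^1}(Y)$, and it maps to a $\Z$-basis of $K(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cF'=\cF\setminus\{\cA\}$. The complement of the closed subspace $Y_{\cF'}$ in the compact space $Y_\cF$ is the representation $Y^\circ_\cA$. By the Thom isomorphism \cite{Seg}, the equivariant $K$-theory of this pair vanishes in odd degree, and in even degree it is freely generated by a class restricting to $E_\cA$ at the origin. By induction on $|\cF|$, all odd groups in the long exact sequence of the pair vanish. This proves (1). Since $E_\cA\neq0$, part (2) follows by induction.

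For (3), let $\gamma$ be the function. By induction and (1), there is a class $\gamma'$ on $Y_\cF$ that agrees with $\gamma$ away from $w_\cA$. The difference $\gamma-\gamma'$ comes from a class on $Y_\cA$, so its value at $w_\cA$ is divisible by $E_\cA$, by (1) and (2) for $Y_\cA$. We can therefore correct $\gamma'$ by a multiple of the generator in (1).

A flow-up class for $\cA$ restricts on $Y_\cF$ to that generator, so the first claim of (4) follows by induction. The same argument applies in ordinary $K$-theory, because an equivariant Thom class maps to a Thom class.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $\gamma$ be a flow-up class for $\cA$. Then $\ch(\gamma)$ is $p_\cA$ plus terms of higher degree. Hence for $\cB\supseteq\cA$ we have $\gamma(w_\cB)=(1-q)^{|\cA|}h(q)$, where $h\in\Lambda$ and $h(1)\,t^{|\cA|}=p_\cA(w_\cB)$. In particular $h(1)>0$.
\end{lemma}

\begin{proof}
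Write $\ch(\gamma)=\sum b_\cB p_\cB$ with $b_\cB\in\Q[[t]]$. If $b_\cB\neq0$ for some $\cB\not\supseteq\cA$, then evaluation at $w_\cB$ for a minimal such $\cB$ gives a contradiction. So only supersets of $\cA$ occur, and evaluation at $w_\cA$ gives $b_\cA(0)=1$.
\end{proof}

\section{A $K_{S^1}(\pt)$-module basis in type $A$}\label{sec:basis}

In Sections~\ref{sec:basis}--\ref{sec:Monk} the type is $A_{n-1}$. As in \cite{HT}, let $v_\cA$ be the product of the $s_i$ with $i\in\cA$, in increasing order of $i$.

\begin{definition}
The \textbf{$K$-theoretic Peterson Schubert class} of $\cA$ is $P_\cA=\cO^{v_\cA}\in K_{S^1}(Y)$. The \textbf{margins} of a string $[a,b]$ in a string $[L,R]\supseteq[a,b]$ are $x=a-L$ and $y=R-b$.
\end{definition}

We use the formula of Graham and Willems \cite{Wil}; see also \cite{GKr}. Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced word, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. Then
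\begin{equation}\label{eq:GW}
\cO^v(w)=\sum_Z(-1)^{|Z|-\ell(v)}\prod_{j\in Z}(1-e^{-\beta_j}),
\end{equation}
where $Z$ runs over the subwords whose Demazure product is $v$. The Demazure product is the product in the monoid defined by the braid relations and $s_i^2=s_i$. Below, $h_y$ is the complete homogeneous symmetric polynomial of degree $y$.

\begin{proposition}\label{prop:restriction}
The class $P_\cA$ is the product of the $P_I$ over the components $I$ of $\cA$, and each $P_I$ is $I$-local. If $|I|=l$ and $I$ has margins $x,y$ in $K$, then
\begin{equation}\label{eq:restriction}
P_I(w_K)=(q^{x+1};q)_l\;h_y(1,q^{x+1},q^{x+2},\dots,q^{x+l}).
\end{equation}
In particular $(-1)^{l}P_I(w_K)$ is positive. For $l=1$ the value is $1-q^{(x+1)(y+1)}$.
\end{proposition}

\begin{proof}
The set of weakly increasing words that use exactly the letters of $I$ is closed under the relations of the monoid. It is therefore the set of all words with Demazure product $v_I$. Letters from different components commute, so the words with product $v_\cA$ are the shuffles of such words, one for each component of $\cA$. Hence \eqref{eq:GW} factors over these components. For locality, use a reduced word for $w_\cB$ that concatenates reduced words for the components of $\cB$.

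Let $I=[a,b]$ and $K=[L,R]$. Use the reduced word
\[
w_K=(s_L\cdots s_R)(s_L\cdots s_{R-1})\cdots(s_L),
\]
and call its factors rows $0,1,2,\dots$. The root attached to any occurrence of $s_j$ has height $j-L+1$ \cite[Lemma 5.2]{HT}. The letter $s_b$ occurs exactly in rows $0,\dots,y$. Given a subword with product $v_I$, let $\rho_j$ be the row of its last $s_j$, and put $\rho_{a-1}=0$. Then $\rho_{a-1}\le\rho_a\le\dots\le\rho_b\le y$. Once these rows are fixed, the letters $s_j$ in rows $\rho_{j-1},\dots,\rho_j-1$ may be included or omitted freely. Each such letter contributes $1-(1-q^{j-L+1})=q^{j-L+1}$. The subwords with the given rows thus contribute
\[
\prod_{j=a}^b(1-q^{j-L+1})\,q^{(j-L+1)(\rho_j-\rho_{j-1})}.
\]
Summing over the $\rho_j$ gives \eqref{eq:restriction}.
\end{proof}

\begin{theorem}\label{thm:basis}
In type $A$, the classes $P_\cA$ are flow-up classes, and they form a $\Z[q^{\pm1}]$-basis of $K_{S^1}(Y)$.
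\end{theorem}

\begin{proof}
By Proposition~\ref{prop:restriction}, $P_\cA(w_\cB)=0$ unless $\cA\subseteq\cB$, and $P_\cA(w_\cA)=\prod_I(q)_{|I|}=E_\cA$. Now apply Proposition~\ref{prop:cells}(4).
\end{proof}

\begin{remark}\label{rem:fail}
In any type, let $v_\cA$ be a Coxeter element for $\cA$. The matrix expressing the $\cO^{v_\cA}$ in a basis of flow-up classes is triangular. Its diagonal entry $\cO^{v_\cA}(w_\cA)/E_\cA$ specializes at $q=1$ to the intersection multiplicity $m(v_\cA)$ of \cite{GMS}. For the increasing words in type $A$ this multiplicity is $1$, so the cohomological basis is integral as well, contrary to the closing remark in the first arXiv version of \cite{HT}. If $\cA$ is connected and not of type $A$, then $m(v_\cA)>1$ by \cite[Theorem 1.3]{GS}. So the $\cO^{v_\cA}$ do not form a basis when $G$ has a factor of another type.
\end{remark}

\section{Combinatorial formulas for sums over $S^1$-fixed points}\label{sec:sums}

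In this section we construct a weighted sum of restrictions that extracts coefficients in the basis $\{P_\cA\}$, and we evaluate it on products.

\subsection{Interpolation at powers of $q$}
For $0\le v\le d$ and a polynomial $\phi(u)$, put
\[
D_d(v)=\prod_{\substack{0\le i\le d\\ i\neq v}}(1-q^{i-v})=(-1)^vq^{-\tau(v)}(q)_v(q)_{d-v},\qquad
\chi_d(\phi)=\sum_{v=0}^d\frac{\phi(q^{-v})}{D_d(v)}.
\]
Thus $\chi_d(\phi)$ is the value at $0$ of the Lagrange interpolant of $\phi$ at $1,q^{-1},\dots,q^{-d}$. In particular $\chi_d(\phi)=\phi(0)$ if $\deg\phi\le d$.

\begin{lemma}\label{lem:chi}
For $c,d,d'\geq0$ and $k\geq1$,
\[
\chi_d\bigl(u^k(q^{d'+1}u;q)_c\bigr)=(-1)^{c+d}\sum_{p\geq0}q^{\tau(d)-dk+\tau(p)+(d'-d)p}\qb{k-1}{d-p}\qb cp\prod_{i=1}^{c-p}(q^{d'+i}-1).
\]
\end{lemma}

\begin{proof}
In terms of divided differences, $\chi_d(u\psi)=(-1)^dq^{-\tau(d)}\psi[1,q^{-1},\dots,q^{-d}]$. Let $\partial\psi(u)=(\psi(u)-\psi(qu))/(u-qu)$. Then $\psi[u,qu,\dots,q^pu]=\partial^p\psi(u)/([1][2]\cdots[p])$. Also $\partial u^j=[j]u^{j-1}$ and $\partial(Au;q)_c=-A[c](Aqu;q)_{c-1}$. For $\phi=(q^{d'+1}u;q)_c$ we obtain
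\begin{align*}
\phi[1,\dots,q^{-p}]&=(-1)^pq^{d'p+\tau(p)}\qb cp(q^{d'+1};q)_{c-p},\\
u^{k-1}[q^{-p},\dots,q^{-d}]&=q^{-d(k-1-d+p)}\qb{k-1}{d-p}.
\end{align*}
By the Leibniz rule, $(u^{k-1}\phi)[1,\dots,q^{-d}]$ is the sum over $p$ of the products of these two expressions.
\end{proof}

For $0\le x,y\le N$ define
\[
\theta(N;x,y)=\sum_{v=0}^{\min(x,y)}\frac{D_N(v)}{D_x(v)D_y(v)}=\chi_x\bigl((q^{y+1}u;q)_{N-y}\bigr),
\]
and put $\theta(N;x,y)=0$ if $x<0$ or $y<0$. This function is symmetric in $x$ and $y$. Since $D_d(v)=(1-q^{-v})D_{d-1}(v-1)$ for $v\geq 1$, Lemma~\ref{lem:chi} with $k=1$ gives
\begin{equation}\label{eq:theta}
\begin{split}
\theta(N;x,y)-\theta(N-1;x-1,y-1)&=\chi_x\bigl(u(q^{y+1}u;q)_{N-y}\bigr)\\
&=q^{xy}\qb{N-y}{x}\prod_{i=1}^{N-x-y}(1-q^{y+i}).
\end{split}
\end{equation}

\begin{lemma}\label{lem:theta}
If $I$ has margins $x,y$ in $K$, then $P_I(w_K)=\theta(|K|;x,y)$. Moreover $\theta(x+y;x,y)=1$ for all $x,y\geq0$.
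\end{lemma}

\begin{proof}
Let $F(l;x,y)$ be the right side of \eqref{eq:restriction}, where we allow $l=0$. Apply the identity $h_y(1,\mathbf z)-h_y(q^x,\mathbf z)=(1-q^x)h_{y-1}(1,q^x,\mathbf z)$ to $\mathbf z=(q^{x+1},\dots,q^{x+l})$. It gives
\[
F(l;x,y)-F(l+1;x-1,y-1)=q^{xy}\qb{l+y}{y}(q^{x+1};q)_l,
\]
and the second term on the left vanishes if $xy=0$. This is \eqref{eq:theta} with $N=l+x+y$ and with $x,y$ exchanged. By induction on $\min(x,y)$ we get $F(l;x,y)=\theta(l+x+y;x,y)$. Finally $F(0;x,y)=1$.
\end{proof}

For $x,y\geq0$ define the polynomial
\[
M_{x,y}(u)=\sum_{k\geq0}q^{k^2}\qb xk\qb yk u^k.
\]

\begin{lemma}\label{lem:M}
For $0\le v\le x+y$,
\[
\sum_{\substack{r+s=v\\ 0\le r\le x,\ 0\le s\le y}}\frac1{D_x(r)D_y(s)}=\frac{M_{x,y}(q^{-v})}{D_{x+y}(v)}.
\]
\end{lemma}

\begin{proof}
The $q$-Euler transformation \cite[(III.3)]{GR}, with parameters $q^{x+1},q^{y+1};q$, is the classical identity
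\[
\sum_{j\geq0}\qb{x+j}{j}\qb{y+j}{j}u^j=\frac{M_{x,y}(u)}{(u;q)_{x+y+1}}.
\]
The partial fraction expansion of $1/(u;q)_{x+1}$ gives $\qb{x+j}{j}=\sum_{r=0}^xq^{rj}/D_x(r)$. So the left side is $\sum_{r,s}\bigl(D_x(r)D_y(s)(1-q^{r+s}u)\bigr)^{-1}$. Compare residues at $u=q^{-v}$.
\end{proof}

\subsection{Two summations}
For $r,s\geq0$ with $r+s\le N$, define
\[
\mu_N(r,s)=(-1)^{r+s}q^{\tau(r)+\tau(s)-rs}\,\frac{(1-q^{N+1-r-s})\,(q)_{N+1}}{(q)_r(q)_s(q)_{N+1-r}(q)_{N+1-s}}.
\]
These weights were suggested by the fixed point formula for Euler characteristics on $Y$ (compare \cite{IY}). The proofs use only the formula just given.

\begin{proposition}\label{prop:sums}
Let $x,y\geq0$ with $x+y\le N$, and write $\theta_{r,s}=\theta(N-r-s;x-r,y-s)$. In both sums below, $0\le r\le x$ and $0\le s\le y$.
\begin{enumerate}
\item Let $x',y'\geq0$, and suppose that $x'+y'$, $d=x+y'$ and $d'=x'+y$ are at most $N$. Write $\theta'_{r,s}=\theta(N-r-s;x'-r,y'-s)$. Then
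\[
\sum_{r,s}\mu_N(r,s)\,\theta_{r,s}\,\theta'_{r,s}=\chi_d\bigl(M_{x,y'}(u)\,M_{x',y}(u)\,(q^{d'+1}u;q)_{N-d'}\bigr).
\]
\item If $k,k'\geq0$ and $k+k'=N+1$, then
\[
\sum_{r,s}\mu_N(r,s)\,\theta_{r,s}\,q^{(k-r)(k'-s)}=q^{kk'}\chi_x(u^{k'})\,\chi_y(u^{k}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use Rogers' terminating ${}_6\phi_5$ summation \cite[(II.21)]{GR}:
\begin{equation}\label{eq:Rogers}
\begin{split}
\sum_{s=0}^{l}\frac{1-Aq^{2s}}{1-A}\,&\frac{(A;q)_s(b;q)_s(c;q)_s(q^{-l};q)_s}{(q)_s(Aq/b;q)_s(Aq/c;q)_s(Aq^{l+1};q)_s}\Bigl(\frac{Aq^{l+1}}{bc}\Bigr)^s\\
&=\frac{(Aq;q)_l\,(Aq/(bc);q)_l}{(Aq/b;q)_l\,(Aq/c;q)_l}.
\end{split}
\end{equation}
We also use repeatedly that $(q^{-j};q)_s=(-1)^sq^{\binom s2-js}(q)_j/(q)_{j-s}$ for $0\le s\le j$.

Put $\kappa(N,j)=(-1)^jq^{\tau(j)}(q)_{N-j}/(q)_j$. Then
\[
\theta(N;x,y)=\sum_{j=0}^{\min(x,y)}\frac{\kappa(N,j)}{(q)_{x-j}(q)_{y-j}}.
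\]
For (1), expand $\theta_{r,s}$ and $\theta'_{r,s}$ in this way, with indices $j_1$ and $j_2$, and set $r_i=r+j_i$ and $s_i=s+j_i$. The left side becomes
\begin{equation}\label{eq:regroup}
\sum\frac{S}{(q)_{x-r_1}(q)_{y-s_1}(q)_{x'-r_2}(q)_{y'-s_2}}.
\end{equation}
The sum is over nonnegative $r_1\le x$, $s_1\le y$, $r_2\le x'$, $s_2\le y'$ with $r_1-s_1=r_2-s_2$. If $\delta$ denotes this common difference, then
\[
S=\sum_{\substack{r,s\geq0,\ r-s=\delta\\ s\le\min(s_1,s_2)}}\mu_N(r,s)\,\kappa(N-r-s,s_1-s)\,\kappa(N-r-s,s_2-s).
\]
Put $v=r_1+s_2=r_2+s_1$. We claim that
\begin{equation}\label{eq:S}
S=(-1)^vq^{\tau(r_1)+\tau(s_1)+\tau(r_2)+\tau(s_2)-\tau(v)}\frac{(q)_v(q)_{N-v}}{(q)_{r_1}(q)_{s_1}(q)_{r_2}(q)_{s_2}}.
\end{equation}
Both sides are symmetric under exchanging the letters $r$ and $s$, so we may assume $\delta\geq0$. With $A=q^{\delta-N-1}$ we have
\begin{align}
\frac{\mu_N(\delta+s,s)}{\mu_N(\delta,0)}&=\frac{1-Aq^{2s}}{1-A}\,\frac{(A;q)_s(q^{-N-1};q)_s}{(q)_s(q^{\delta+1};q)_s}\,q^{(2N+2-\delta)s-s^2},\label{eq:ratio1}\\
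\frac{\kappa(N-\delta-2s,s_i-s)}{\kappa(N-\delta,s_i)}&=\frac{(q^{-s_i};q)_s}{(Aq^{s_i+1};q)_s}\,(-1)^sq^{\binom s2-(N-r_i)s}.\label{eq:ratio2}
\end{align}
The monomial factors of the three ratios multiply to $q^{(v+1)s}$. So $S$ is its term with $s=0$, multiplied by the sum \eqref{eq:Rogers} with $b=q^{-N-1}$, $c=q^{-s_2}$ and $l=s_1$. No denominator vanishes, because $r_1+s_1\le N$ and $v\le N$. The term with $s=0$ is
\[
(-1)^vq^{\tau(\delta)+\tau(s_1)+\tau(s_2)}\frac{(q)_{N-r_1}(q)_{N-r_2}}{(q)_\delta(q)_{N-\delta}(q)_{s_1}(q)_{s_2}},
\]
and the right side of \eqref{eq:Rogers} is
\[
\frac{(q^{\delta-N};q)_{s_1}(q^{r_2+1};q)_{s_1}}{(q^{\delta+1};q)_{s_1}(q^{r_2-N};q)_{s_1}}
=q^{-s_1s_2}\,\frac{(q)_{N-\delta}(q)_{N-v}(q)_v(q)_\delta}{(q)_{N-r_1}(q)_{N-r_2}(q)_{r_1}(q)_{r_2}}.
\]
Since $\tau(\delta)-s_1s_2=\tau(r_1)+\tau(r_2)-\tau(v)$, their product is \eqref{eq:S}.

The summand of \eqref{eq:regroup} is therefore $D_N(v)/\bigl(D_x(r_1)D_{y'}(s_2)D_{x'}(r_2)D_y(s_1)\bigr)$. Applying Lemma~\ref{lem:M} twice, we find that \eqref{eq:regroup} equals
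\[
\sum_{v=0}^{\min(d,d')}\frac{D_N(v)}{D_d(v)D_{d'}(v)}\,M_{x,y'}(q^{-v})\,M_{x',y}(q^{-v}).
\]
At $u=q^{-v}$, the polynomial $(q^{d'+1}u;q)_{N-d'}$ equals $D_N(v)/D_{d'}(v)$ if $v\le d'$, and vanishes if $d'<v\le N$. This proves (1).

For (2), the same regrouping gives $\sum_{r_1,s_1}S'/((q)_{x-r_1}(q)_{y-s_1})$, where $\delta=r_1-s_1$ and
\[
S'=\sum_{\substack{r,s\geq0,\ r-s=\delta\\ s\le s_1}}\mu_N(r,s)\,\kappa(N-r-s,s_1-s)\,q^{(k-r)(k'-s)}.
\]
Suppose $\delta\geq0$. The last factor is $q^{(k-\delta)k'}q^{s^2-(N+1-\delta)s}$. Its second part combines with the monomial factors of \eqref{eq:ratio1} and \eqref{eq:ratio2} to give $(-1)^sq^{\binom s2+(r_1+1)s}$. So $S'$ is its term with $s=0$, multiplied by the limit $c\to\infty$ of \eqref{eq:Rogers} with the same $A$, $b$ and $l$. That limit is $(q^{\delta-N};q)_{s_1}/(q^{\delta+1};q)_{s_1}$, and hence
\begin{align*}
S'&=\frac{(-1)^{r_1}q^{\tau(\delta)+\tau(s_1)+(k-\delta)k'}(q)_{N-r_1}}{(q)_\delta(q)_{N-\delta}(q)_{s_1}}\cdot\frac{(q^{\delta-N};q)_{s_1}}{(q^{\delta+1};q)_{s_1}}\\
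&=(-1)^{r_1+s_1}\frac{q^{kk'+\tau(r_1)+\tau(s_1)-k'r_1-ks_1}}{(q)_{r_1}(q)_{s_1}}.
\end{align*}
Exchanging $r$ with $s$ and $k$ with $k'$ gives the same value for $\delta<0$. The summand is thus $q^{kk'-k'r_1-ks_1}/(D_x(r_1)D_y(s_1))$, which proves (2).
\end{proof}

\subsection{Extraction of coefficients}
For a string $K=[L,R]$ with $N$ elements and a class $\gamma$, define
\[
\langle\gamma\rangle_K=\sum_{r,s\geq0,\ r+s<N}\mu_N(r,s)\,\gamma(w_{[L+r,R-s]})\in\Q(q).
\]
We also put $\langle\gamma\rangle_\emptyset=0$.

\begin{proposition}\label{prop:extract}
We have $\langle P_I\rangle_K=1$ if $I\subseteq K$, and $\langle P_I\rangle_K=0$ otherwise. A $U$-local class $\gamma$ is a combination of the $P_K$ for strings $K\supseteq U$, and the coefficient of $P_{[L,R]}$ is
\[
\langle\gamma\rangle_{[L,R]}-\langle\gamma\rangle_{[L+1,R]}-\langle\gamma\rangle_{[L,R-1]}+\langle\gamma\rangle_{[L+1,R-1]}.
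\]
In this expression, the terms whose index does not contain $U$ are zero.
\end{proposition}

\begin{proof}
If $I\not\subseteq K$, every term of $\langle P_I\rangle_K$ vanishes. Otherwise let $x,y$ be the margins of $I$ in $K$, and apply Proposition~\ref{prop:sums}(1) with $x'=N-y$ and $y'=y$. By Lemma~\ref{lem:theta}, $\theta_{r,s}=P_I(w_{[L+r,R-s]})$ and $\theta'_{r,s}=1$ throughout the sum. So $\langle P_I\rangle_K=\chi_{x+y}(M_{x,y}M_{N-y,y})$. The polynomial $M_{x,y}M_{N-y,y}$ has degree at most $x+y$ and constant term $1$, so this value is $1$.

The matrix $(P_J(w_K))$, indexed by strings containing $U$, is triangular with nonzero diagonal. Hence there are $b_J\in\Q(q)$ such that $\gamma$ and $\sum_{J\supseteq U}b_JP_J$ agree at $w_K$ for all strings $K\supseteq U$. Both are $U$-local, so they agree at every fixed point. It follows that $\langle\gamma\rangle_K=\sum_{U\subseteq J\subseteq K}b_J$, and inclusion--exclusion gives $b_K$.
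\end{proof}

\section{A manifestly positive Monk formula and product rule in type $A$}\label{sec:Monk}

For a function $g$ on strings, with $g(\emptyset)=0$, put
\[
g^\square([L,R])=g([L,R])+g([L+1,R])+g([L,R-1])+g([L+1,R-1]).
\]
Two strings \textbf{touch} if their union is a string. If $I$ and $J$ do not touch, then $P_IP_J=P_{I\cup J}$ by Proposition~\ref{prop:restriction}. If they touch, then $P_IP_J$ is $(I\cup J)$-local. We begin with the case in which one of them has a single element.

\begin{theorem}[\textbf{Monk formula}]\label{thm:Monk}
Let $I=[a,b]$, and let $i\in\Delta$ with $a-1\le i\le b+1$. Put $\alpha=i-a+1$ and $\beta=b-i+1$. If $I$ has margins $x,y$ in $K$, let
\[
\nu(K)=q^{\alpha\beta+\tau(x)+\tau(y)-xy}\qb{y+\beta-1}{x}\qb{x+\alpha-1}{y},
\]
and let $\nu(K)=0$ if $K\not\supseteq I$. Then $\nu(K)\in\Z_{\geq0}[q]$, and
\[
P_i\cdot P_I=\varepsilon\,P_{I\cup\{i\}}+\sum_{K\supsetneq I}(-1)^{|K|-|I|-1}\,\nu^\square(K)\,P_K,
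\]
where $\varepsilon=1-q^{\alpha\beta}$ if $i\in I$, and $\varepsilon=1$ if $i\notin I$.
\end{theorem}

\begin{proof}
The exponent of $q$ is nonnegative, since $2(\tau(x)+\tau(y)-xy)=(x-y)^2+x+y$. Let $K=[L,R]\supseteq I$, and put $k=x+\alpha$ and $k'=y+\beta$, so that $k+k'=|K|+1$. For $r\le x$ and $s\le y$, the value of $1-P_i$ at $w_{[L+r,R-s]}$ is $q^{(k-r)(k'-s)}$, by Proposition~\ref{prop:restriction}. Proposition~\ref{prop:sums}(2) now gives
\[
\langle(1-P_i)P_I\rangle_K=q^{kk'}\chi_x(u^{k'})\chi_y(u^k).
\]
If $i\in K$, then $k,k'\geq1$, and this equals $(-1)^{x+y}\nu(K)$ by Lemma~\ref{lem:chi} with $c=0$. If $i\notin K$, then $k=x=0$ or $k'=y=0$. In that case the expression equals $1$, while $\nu(K)=0$.

By Proposition~\ref{prop:extract}, $\langle P_I-P_{I\cup\{i\}}\rangle_K$ is $0$ in the first case and $1$ in the second. So in both cases
\[
\langle P_{I\cup\{i\}}-P_iP_I\rangle_K=(-1)^{|K|-|I|}\nu(K).
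\]
The class $P_{I\cup\{i\}}-P_iP_I$ is $I$-local, and it therefore equals $\sum_{K\supseteq I}(-1)^{|K|-|I|}\nu^\square(K)P_K$. Finally, $\nu^\square(I)$ is $q^{\alpha\beta}$ if $i\in I$, and $0$ otherwise.
\end{proof}

Now let $I=[a,b]$ and $J=[a',b']$ be any two touching strings, labeled so that $a+b\le a'+b'$. Put
\[
U=I\cup J,\qquad c=b-a'+1,\qquad c'=b'-a+1.
\]
Then $0\le c\le c'$ and $c+c'=|I|+|J|$. For a string $K\supseteq U$ with $N$ elements, let $x,y$ be the margins of $I$ in $K$, and $x',y'$ those of $J$. Put $d=x+y'=N-c'$ and $d'=x'+y=N-c$, and define
\begin{align*}
f_N&=q^{dd'}\qb cd\prod_{i=1}^{c-d}(q^{d'+i}-1),\\
g(K)&=\sum_{\substack{j,k,p\geq0\\ j+k\geq1}}q^{\epsilon(j,k,p)}\qb xj\qb{y'}j\qb{x'}k\qb yk\qb{j+k-1}{d-p}\qb cp\prod_{i=1}^{c-p}(q^{d'+i}-1),
\end{align*}
where
\[
\epsilon(j,k,p)=j^2+k^2-d(j+k)+\tau(d)+\tau(p)+(c'-c)p.
\]
Put $g(K)=0$ if $K\not\supseteq U$. The exponent $\epsilon$ is nonnegative, because
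\[
j^2+k^2-d(j+k)+\tau(d)=\bigl(j-\tfrac d2\bigr)^2+\bigl(k-\tfrac d2\bigr)^2+\tfrac d2.
\]
Thus $f_N$ and every summand of $g(K)$ are positive.

\begin{theorem}[\textbf{Product of two strings}]\label{thm:two}
For touching strings $I$ and $J$,
\begin{equation}\label{eq:two}
P_I\cdot P_J=\sum_{K\supseteq U}(-1)^{|K|-|I|-|J|}\,C_{I,J}^K\,P_K,
\end{equation}
where the sum is over strings, and the $C^K_{I,J}$ are the following positive polynomials.
\begin{itemize}
\item If neither endpoint of $K$ lies in $U$, then $C_{I,J}^K=g^\square(K)+f_N+f_{N-1}$.
\item If $K\neq U$ and one endpoint of $K$ lies in $U$, then $C_{I,J}^K=g^\square(K)+f_N$.
\item If $K=U$ and neither of $I,J$ contains the other, then $C_{I,J}^K=\qb{d'}{y}\prod_{i=1}^{c}(q^{d'+i}-1)$.
\item If $K=U=J$, then $C_{I,J}^K=h_y(1,q^{x+1},\dots,q^{x+|I|})\prod_{i=1}^{|I|}(q^{x+i}-1)$. If $K=U=I$, the same formula holds with $J,x',y'$ in place of $I,x,y$.
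\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta} and Proposition~\ref{prop:sums}(1),
\[
\langle P_IP_J\rangle_K=\chi_d\bigl(M_{x,y'}(u)M_{x',y}(u)(q^{d'+1}u;q)_c\bigr).
\]
Expand the product $M_{x,y'}M_{x',y}$. Its constant term contributes $\theta_N:=\theta(N;N-c',N-c)$, and Lemma~\ref{lem:chi} evaluates the other terms. We have $d'-d=c'-c$ and $c+d\equiv N-|I|-|J|\pmod 2$. Together with \eqref{eq:theta}, this gives
\[
\langle P_IP_J\rangle_K=\theta_N+(-1)^{N-|I|-|J|}g(K),\qquad \theta_N-\theta_{N-1}=(-1)^{N-|I|-|J|}f_N.
\]
Now apply Proposition~\ref{prop:extract}. The terms involving $g$ contribute $(-1)^{N-|I|-|J|}g^\square(K)$ to the coefficient of $P_K$. The remaining terms contribute $\theta_N-2\theta_{N-1}+\theta_{N-2}$ in the first case, and $\theta_N-\theta_{N-1}$ in the second. This proves these two cases.

For $K=U$, evaluation at $w_U$ shows that the coefficient of $P_U$ is $P_I(w_U)P_J(w_U)/(q)_N$, and the sign in \eqref{eq:two} is $(-1)^{|I\cap J|}$. If $U=J$, the coefficient is $P_I(w_J)$, which is given by \eqref{eq:restriction}. The case $U=I$ is the same. Otherwise $a<a'$ and $b<b'$, so $x=y'=0$ and $|I\cap J|=c$. Then $P_I(w_U)=(q)_N/(q)_y$ and $P_J(w_U)=(q)_N/(q)_{x'}$ by Lemma~\ref{lem:theta}, and the coefficient is $\qb{d'}y(q^{d'+1};q)_c$.
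\end{proof}

To multiply arbitrary basis elements, we merge strings repeatedly. Start with the list consisting of the components of $\cA$ followed by those of $\cB$. If two entries touch, take the lexicographically first such pair of positions. Delete its entries $I$ and $J$, and append any string $K\supseteq I\cup J$; this step has weight $C_{I,J}^K$. Each step shortens the list, so the process stops. At the end no two entries touch, so the entries are the components of a subset $\cC$. We call such a sequence of steps a \textbf{merging} of $(\cA,\cB)$ into $\cC$. Its weight is the product of the weights of its steps.

\begin{theorem}[\textbf{All structure constants}]\label{thm:all}
In type $A$, for all $\cA,\cB\subseteq\Delta$,
\[
P_\cA\cdot P_\cB=\sum_{\cC}(-1)^{|\cC|-|\cA|-|\cB|}\,C_{\cA,\cB}^\cC\,P_\cC,
\]
where $C_{\cA,\cB}^\cC$ is the sum of the weights of all mergings of $(\cA,\cB)$ into $\cC$. In particular $C_{\cA,\cB}^\cC\in\Z_{\geq0}[q-1]$.
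\end{theorem}

\begin{proof}
By Proposition~\ref{prop:restriction}, $P_\cA P_\cB$ is the product of the classes of the strings in the initial list. Each step selects one term of \eqref{eq:two}, and the product of the classes in a final list is $P_\cC$. The sign of a step is the parity of the change in the total size of the list. So the signs along a merging multiply to $(-1)^{|\cC|-|\cA|-|\cB|}$.
\end{proof}

The case $\cB=\{i\}$ is the Monk formula for an arbitrary subset $\cA$. The lowest term of $\ch(\cO^v)$ is the Schubert class of $v$. Hence, for $l=|\cA|+|\cB|-|\cC|\geq0$, the cohomological structure constant is $t^l$ times the value of $C^\cC_{\cA,\cB}/(q-1)^l$ at $q=1$. In this way Theorem~\ref{thm:all} recovers the constants of \cite{HT} and \cite{GG}.

\begin{example}
For $n\geq5$, either of Theorems~\ref{thm:Monk} and~\ref{thm:two} gives
\begin{align*}
P_2\cdot P_2&=(1-q)P_2+qP_{[1,2]}+qP_{[2,3]}-(q+q^2)P_{[1,3]},\\
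P_2\cdot P_3&=(1+q)P_{[2,3]}-qP_{[1,3]}-qP_{[2,4]}+(q+q^2)P_{[1,4]}.
\end{align*}
\end{example}

\begin{example}
Let $n=7$ and $\cA=\{1,2,3,5,6\}$. Harada and Tymoczko compute $p_3\,p_\cA=3t\,p_\cA+45\,p_{[1,6]}$. Theorem~\ref{thm:Monk} gives
\[
P_3\cdot P_{[1,3]}=(1-q^3)P_{[1,3]}+q^3[3]P_{[1,4]}-q^4[3]P_{[1,5]}+q^6P_{[1,6]}.
\]
The last three strings touch $[5,6]$. Merging them with it, we obtain
\[
P_3\cdot P_\cA=(1-q^3)P_\cA+\Bigl(q^3[3]\qb62+q^4[3][5](q^6-1)+q^6(q^5-1)(q^6-1)\Bigr)P_{[1,6]}.
\]
The last coefficient equals $q^3(1+q^3+q^6)\qb62$, in agreement with evaluation at $w_{[1,6]}$. At $q=1$ it is $45$.
\end{example}

\begin{corollary}
In type $A$, the ring $K_{S^1}(Y)$ is the quotient of the polynomial ring over $\Z[q^{\pm1}]$, with one variable $P_I$ for each string $I$, by the relations \eqref{eq:two}. Setting $q=1$ gives a presentation of $K(Y)$.
\end{corollary}

\begin{proof}
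By merging, the quotient is spanned by the products of pairwise non-touching strings. These products map bijectively to a basis, by Theorem~\ref{thm:basis} and Proposition~\ref{prop:cells}(4).
\end{proof}

\section{A positive basis for Peterson varieties of arbitrary Lie type}\label{sec:general}

We return to an arbitrary group $G$. In view of Remark~\ref{rem:fail}, we first need substitutes for the classes $P_\cA$.

\begin{definition}
An \textbf{admissible family} consists of an $I$-local flow-up class $P_I$ for each connected $I$, such that for every connected $K\supseteq I$ the Laurent polynomial $P_I(w_K)/(1-q)^{|I|}$ takes strictly positive values for real $q\geq1$. We then let $P_\cA$ be the product of the $P_I$ over the components of $\cA$. It is a flow-up class for $\cA$.
\end{definition}

In type $A$, the classes of Section~\ref{sec:basis} are admissible by \eqref{eq:restriction}.

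\begin{lemma}\label{lem:admissible}
Admissible families exist in every Lie type.
\end{lemma}

\begin{proof}
Fix $I$. We define $P_I(w_\cB)$ by induction on $|\cB|$, in such a way that the values at the subsets of $\cB$ come from a class on $Y_\cB$. By Proposition~\ref{prop:cells}(3), this produces a class on $Y$.

Put $P_I(w_\cB)=0$ if $\cB\not\supseteq I$, and $P_I(w_I)=E_I$. The latter is allowed by Proposition~\ref{prop:cells}(1). If $\cB\supsetneq I$ is disconnected and $K$ is its component containing $I$, put $P_I(w_\cB)=P_I(w_K)$. The resulting function comes from the pullback along the projection $Y_\cB\to Y_K$.

Finally let $\cB=K\supsetneq I$ be connected. By parts (3) and (1) of Proposition~\ref{prop:cells}, the values already chosen extend to a class on $Y_K$. By Lemma~\ref{lem:leading} for the Peterson variety $Y_K$, its value at $w_K$ is $(1-q)^{|I|}h(q)$ with $h(1)>0$. We may change this value by any multiple of $E_K$. So we may replace $h$ by
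\[
h+Mq^M(q-1)^{|K|-|I|}\prod_j[e_j],
\]
where the $e_j$ are the exponents of $K$. For a large integer $M$, this is strictly positive on $[1,\infty)$.
\end{proof}

Fix an admissible family. For an integer $m\geq0$, define
\[
\xi_\cA=P_\cA\prod_{k\notin\cA}\cL_k^m,\qquad \eta_\cA=p_\cA\exp\Bigl(\sum_{k\notin\cA}p_k\Bigr).
\]
Since $\cL_k(w_\cA)=1$ for $k\notin\cA$, the $\xi_\cA$ are flow-up classes, and so they form a basis of $K_{S^1}(Y)$. The $\eta_\cA$ form a $\Q[[t]]$-basis of the completed ring $\prod_jH^{2j}_{S^1}(Y;\Q)$, since they are related to the $p_\cA$ by a unitriangular matrix. They will describe the $\xi_\cA$ near $q=1$ when $m$ is large.

\begin{lemma}\label{lem:model}
Let $K$ be connected, and let $\cA\subsetneq K$, $\cB\subseteq K$ and $i\in K$. Consider one of the following elements and integers:
\begin{enumerate}
\item[(a)] $\eta_\cA\eta_\cB$, with $d=|\cA|+|\cB|-|K|$;
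\item[(b)] $(p_i-n_i(\cA)t)\,\eta_\cA$, with $d=|\cA|+1-|K|$.
\end{enumerate}
Then the coefficient of $t^j\eta_K$ in this element is strictly positive for every $j\geq\max(d,0)$.
\end{lemma}

\begin{proof}
Fact~\ref{fact:coh} gives, for every $l\in\Delta$ and every $\cC$,
\begin{equation}\label{eq:eta}
p_l\,\eta_\cC=n_l(\cC)\,t\,\eta_\cC+\sum_{k\notin\cC}c^k_{l,\cC}\,e^{p_k}\,\eta_{\cC\cup\{k\}}.
\end{equation}
By descending induction on $s$, multiplication by each $p_l$ preserves the cone of nonnegative, possibly infinite, combinations of the $t^j\eta_\cC$ with $|\cC|\geq s$. Hence no cancellation occurs in what follows.

Let $l\in K$. If $\cC\subsetneq K$, there is $k\in K\setminus\cC$ with $c^k_{l,\cC}>0$. Indeed, take $k=l$ if $l\notin\cC$, and otherwise take a neighbor in $K$ of the component of $\cC$ containing $l$. Then $\eta_{\cC\cup\{k\}}$ occurs in $p_l\eta_\cC$. Moreover $t\eta_K$ occurs in $p_l\eta_K$. So if $\cC\subseteq K$ and we multiply $\eta_\cC$ by $s$ classes $p_l$ with $l\in K$, then $t^{s+|\cC|-|K|}\eta_K$ occurs in the product, provided that this exponent is nonnegative.

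In case (a), choose $k\in K\setminus\cA$. The element $\eta_\cA$ is a power series in the $p_l$ with nonnegative coefficients, and it contains the monomial $p_k^{\,j-d}\prod_{l\in\cA}p_l$. Apply the previous paragraph with $\cC=\cB$. In case (b), choose $k\in K\setminus\cA$ with $c^k_{i,\cA}>0$, and apply it to the term $p_k^{\,j-d}\eta_{\cA\cup\{k\}}$ arising from \eqref{eq:eta}.
\end{proof}

\begin{theorem}[\textbf{Positivity in all Lie types}]\label{thm:general}
Let $Y$ be a Peterson variety of any Lie type, and fix an admissible family. The $\xi_\cA$ form an upper-triangular $\Z[q^{\pm1}]$-basis of $K_{S^1}(Y)$, and the lowest term of $\ch(\xi_\cA)$ is $p_\cA$. For all sufficiently large $m$, and all $i$, $\cA$ and $\cB$,
\begin{align*}
\cO^{s_i}\cdot\xi_\cA&=(1-q^{n_i(\cA)})\,\xi_\cA+\sum_{\cC\supsetneq\cA}(-1)^{|\cC|-|\cA|-1}\,a_{i,\cA}^\cC\,\xi_\cC,\\
\xi_\cA\cdot\xi_\cB&=\sum_{\cC\supseteq\cA\cup\cB}(-1)^{|\cC|-|\cA|-|\cB|}\,b_{\cA,\cB}^\cC\,\xi_\cC,
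\end{align*}
with $a_{i,\cA}^\cC$ and $b_{\cA,\cB}^\cC$ in $\Z_{\geq0}[q-1]$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:cells}(4) and Lemma~\ref{lem:leading}. Put $Q_\cA=(-1)^{|\cA|}\xi_\cA$. Since $\cO^{s_i}=1-\cL_i$, we must show that the classes
\[
\text{(a)}\quad\gamma=Q_\cA Q_\cB,\qquad\qquad\text{(b)}\quad\gamma=(\cL_i-q^{n_i(\cA)})\,Q_\cA
\]
have positive coefficients in the basis $\{Q_\cC\}$. There are finitely many coefficients, so we may treat them one at a time.

\emph{Step 1: reduction to connected $\cC$.} The coefficient of $Q_\cC$ is determined by values at the fixed points of $Y_\cC$. It vanishes unless $\cC$ contains $\cA\cup\cB$ in case (a), or $\cA\cup\{i\}$ in case (b). For subsets $\cA',\cB'$ of $\cC$, locality and Fact~\ref{fact:n} give
\[
Q_{\cA'}(w_{\cB'})=\prod_KQ_{\cA'\cap K}(w_{\cB'\cap K}),
\]
where $K$ runs over the components of $\cC$. The values of $\gamma$ factor in the same way. So the coefficient is the product of the corresponding coefficients for these components. In case (b), a component not containing $i$ contributes $0$ or $1$.

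We may therefore assume that $\cC=K$ is connected. If $\cA=\cB=K$ in case (a), the coefficient is $\prod_j(q^{e_j}-1)$. If $\cA=K$ in case (b), it is $0$. In the remaining cases we are in the situation of Lemma~\ref{lem:model}, after exchanging $\cA$ and $\cB$ if necessary. Let $d$ be as in that lemma, and let $F_m\in\Lambda$ be the coefficient of $Q_K$ in $\gamma$.

\emph{Step 2: a sum over chains.} Inverting the triangular matrix of restrictions gives
\begin{equation}\label{eq:chains}
F_m=\sum_{\cC_0\subsetneq\cdots\subsetneq\cC_s=K}(-1)^s\,\frac{\gamma(w_{\cC_0})}{Q_{\cC_0}(w_{\cC_0})}\prod_{j=1}^s\frac{Q_{\cC_{j-1}}(w_{\cC_j})}{Q_{\cC_j}(w_{\cC_j})}.
\end{equation}
We keep only the chains with $\cC_0\supseteq\cA\cup\cB$ in case (a), and those with $\cC_0\supsetneq\cA$ in case (b), since the other terms vanish.

For $\cC\subseteq\cC'$, put $\lambda(\cC,\cC')=\sum_{k\in\cC'\setminus\cC}n_k(\cC')$. By Lemma~\ref{lem:leading},
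\begin{equation}\label{eq:values}
\begin{split}
Q_\cC(w_{\cC'})&=(q-1)^{|\cC|}\,h_{\cC,\cC'}(q)\,q^{m\lambda(\cC,\cC')},\\
\eta_\cC(w_{\cC'})&=t^{|\cC|}\,h_{\cC,\cC'}(1)\,e^{\lambda(\cC,\cC')t}.
\end{split}
\end{equation}
Here $h_{\cC,\cC'}\in\Lambda$ is independent of $m$, and it is strictly positive on $[1,\infty)$ by admissibility. Moreover $h_{\cC,\cC}$ is a product of $q$-integers $[e_j]$. So each term of \eqref{eq:chains} has the form $(q-1)^d\,r(q)\,q^{ma}$, where $r$ is a Laurent polynomial divided by a product of $q$-integers, and $r$ and $a$ do not depend on $m$.

The same inversion applies to the basis $\{\eta_\cC\}$. By \eqref{eq:values}, replacing each term $(q-1)^dr(q)q^{ma}$ by $t^dr(1)e^{at}$ turns \eqref{eq:chains} into the coefficient of $\eta_K$ in the corresponding element of Lemma~\ref{lem:model}.

\emph{Step 3: the dominant chain.} For $k\in K$, let $j(k)$ be the least index with $k\in\cC_{j(k)}$, and put
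\[
a'=\lambda(\cA,\cC_0)+\sum_{j=1}^s\lambda(\cC_{j-1},\cC_j)=\sum_{k\in K\setminus\cA}n_k(\cC_{j(k)}).
\]
The exponent of the chain is $a=a'+\lambda(\cB,\cC_0)$ in case (a), and $a=a'$ in case (b). By Fact~\ref{fact:n} we have $1\le a'\le\lambda(\cA,K)$, and the upper bound is attained when $s=0$.

Suppose $s\geq1$, so that $\cC_0\neq K$. In case (a), we have $\lambda(\cB,\cC_0)<\lambda(\cB,K)$. In case (b), any $k\in\cC_0\setminus\cA$ has $n_k(\cC_0)<n_k(K)$, so $a'<\lambda(\cA,K)$. Thus all exponents $a$ are at least $1$, and the largest is attained only by the chain with $s=0$. For that chain, the function $r$ is
\[
\frac{h_{\cA,K}\,h_{\cB,K}}{h_{K,K}}\quad\text{in case (a)},\qquad
\frac{q^{n_i(K)}-q^{n_i(\cA)}}{q-1}\cdot\frac{h_{\cA,K}}{h_{K,K}}\quad\text{in case (b)}.
\]
Both are strictly positive on $[1,\infty)$; for the second we use $n_i(\cA)<n_i(K)$.

By Lemma~\ref{lem:model} and Steps 2 and 3, the hypotheses of Proposition~\ref{prop:Polya} hold. So for large $m$, $F_m$ is a polynomial in $q-1$ with nonnegative coefficients. These coefficients are integers, because $F_m\in\Lambda$.
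\end{proof}

\begin{remark}
The class $\xi_\emptyset$ does not occur in $\xi_\cA\xi_\cB$ unless $\cA=\cB=\emptyset$. Replacing it by $1$ therefore gives, in every type, a basis that contains the unit and has positive structure constants.
\end{remark}

\appendix
\section{A positivity criterion for sums of high powers of $q$}

Let $\mathcal R$ be the ring of real Laurent polynomials in $q$ divided by products of $q$-integers $[e]$ with $e\geq1$. Its elements have no poles on $(0,\infty)$. We use the following classical theorem of Bernstein, which is the one-variable case of a theorem of P\'olya; see \cite{PR}. A real polynomial that is strictly positive on $[0,1]$ is, for some $l$, a nonnegative combination of the polynomials $x^i(1-x)^{l-i}$ with $0\le i\le l$.

\begin{proposition}\label{prop:Polya}
Let $d\in\Z$, $A\geq1$ and $r_1,\dots,r_A\in\mathcal R$. Put
\[
F_m(q)=(q-1)^d\sum_{a=1}^Ar_a(q)\,q^{ma},\qquad \Phi(t)=t^d\sum_{a=1}^Ar_a(1)\,e^{at}.
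\]
Suppose that
\begin{itemize}
\item $F_m$ is a Laurent polynomial for every $m\geq0$,
\item $r_A$ is strictly positive on $[1,\infty)$, and
\item the coefficient of $t^j$ in $\Phi$ is strictly positive for every $j\geq\max(d,0)$.
\end{itemize}
Then, for all large $m$, $F_m$ is a polynomial in $q-1$ with nonnegative coefficients.
\end{proposition}

\begin{proof}
For large $m$, every summand is regular at $q=0$, so $F_m$ is a polynomial. Put $z=q-1$. For a rational function $F$, let $[z^j]F$ be the coefficient of $z^j$ in its Laurent expansion at $z=\infty$. For a polynomial this is the usual coefficient.

We first treat the coefficients of high order. Let $r\in\mathcal R$ have degree at most $\delta$, and put $R(x)=x^\delta r(1/x)=\sum_{k\geq0}R_kx^k$. Negative powers of $q$ contribute only negative powers of $z$. So, for $n,j\geq0$,
\begin{equation}\label{eq:coefficient}
[z^j]\bigl(r(q)q^{n-\delta}\bigr)=\sum_{k=0}^nR_k\binom{n-k}{j}=\text{the coefficient of $x^{n-j}$ in }\frac{R(x)}{(1-x)^{j+1}}.
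\end{equation}
The function $R$ is a polynomial in $x$ divided by a product of factors $(1-x^e)/(1-x)$. If a function of this form is strictly positive on $[0,1]$, then its quotient by $(1-x)^{j+1}$ has nonnegative Taylor coefficients for all large $j$. Indeed, by Bernstein's theorem, its numerator divided by $(1-x)^l$ has nonnegative coefficients. Each factor of its denominator, multiplied by one further $1-x$, becomes $1-x^e$, and $1/(1-x^e)$ has nonnegative coefficients.

For $r=r_A$, take $\delta=\deg r_A$. Then $R$ is strictly positive on $[0,1]$, and we apply this observation to $R-\varepsilon$ for a small $\varepsilon>0$. For the other $r_a$, take a common bound $\delta'\geq0$ on their degrees, and apply it to $C\pm R$ for a large constant $C$. By \eqref{eq:coefficient} there is $j_0$, independent of $m$, such that for $j\geq j_0$ and large $m$,
\[
[z^j](r_Aq^{mA})\geq\varepsilon\binom{mA+\delta}{j},\qquad
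\bigl|[z^j](r_aq^{ma})\bigr|\le C\binom{m(A-1)+\delta'}{j}\quad(a<A).
\]
Let $\vartheta=1-1/(2A)$. For large $m$ we have $m(A-1)+\delta'\le\vartheta\,(mA+\delta)$, and then the second binomial coefficient is at most $\vartheta^j$ times the first. Increase $j_0$ so that $AC\vartheta^{j_0}\le\varepsilon$. It follows that for all large $m$, we have $[z^j]F_m\geq0$ simultaneously for all $j\geq j_0+d$.

The coefficients with $j<\max(d,0)$ vanish, since $F_m$ is a polynomial and the $r_a$ are regular at $q=1$. Finitely many $j$ remain. As $m\to\infty$,
\[
m^dF_m(1+t/m)=t^d\sum_ar_a(1+t/m)\,(1+t/m)^{ma}\longrightarrow\Phi(t)
\]
coefficient by coefficient. So for each remaining $j$, the number $m^{d-j}[z^j]F_m$ tends to the coefficient of $t^j$ in $\Phi$, which is strictly positive.
\end{proof}

\end{document}
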